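# A short proof of the Ben-Ari–Pinsky eigenvalue theorem, valid for every jump measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Ari and Pinsky determined the eigenvalues and multiplicities of a symmetric elliptic operator under the boundary condition $v|_{\partial D}=\int v\,d\nu$. They assumed either that $\nu$ has an $L^2$ density or that a certain eigenfunction series converges uniformly. We give a proof of less than a page that has no case distinctions and needs neither assumption. One heat-semigroup identity sums their series for every $\nu$, and the rank of one $2\times2$ matrix gives every multiplicity.

## 1. The theorem

### Setting

We use the setting of [BP07]. The bounded domain $D\subset\mathbb R^d$ has a $C^{2,\alpha}$ boundary or is a product of such domains. Let
$$L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla ,$$
where $a\in C^{2,\alpha}(\mathbb R^d)$ is symmetric and positive definite and $b\in C^{1,\alpha}(\mathbb R^d)$. Let $\nu$ be a probability measure on $D$, and write $\nu(v)=\int_D v\,d\nu$.

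The operator $\mathcal L$ is $L$ with the boundary condition $v|_{\partial D}=\nu(v)$. It generates the diffusion that restarts with law $\nu$ whenever it hits $\partial D$. The *multiplicity* of $\lambda\in\mathbb C$ is the dimension of
$$V_\lambda=\{v\in C^2(D)\cap C(\overline D):\ Lv=\lambda v,\ \ v|_{\partial D}=\nu(v)\}.$$
When $\partial D$ is $C^{2,\alpha}$, these functions lie in $C^2(\overline D)$, the class written in [BP07]. On product domains that class must be read as $C^2(D)\cap C(\overline D)$, since otherwise the theorem is false (Remark 2).

Except in Section 5.2, $L$ is symmetric. This means that $b=a\nabla Q$, and we normalize $m=e^{2Q}dx$ to have mass one. The Dirichlet realization $A$ of $L$ is then self-adjoint in $L^2(m)$. It has a real orthonormal eigenbasis $(\phi_n)_{n\ge0}$, with $\phi_0>0$ and eigenvalues $0>\lambda_0>\lambda_1\ge\lambda_2\ge\cdots\to-\infty$. Put
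$$F_n=\int_D\phi_n\,dm,\qquad G_n=\nu(\phi_n).$$
For a given $\lambda\in\mathbb C$, put
$$I=\{n:\lambda_n=\lambda\},\qquad r=|I|,\qquad f=\sum_{n\in I}|F_n|,\qquad g=\sum_{n\in I}|G_n|.$$
The finite set $I$ may be empty, in which case $r=f=g=0$.

### The known result

The key theorem of [BP07] is its Theorem 2. In our notation it reads as follows.

**Theorem (Ben-Ari and Pinsky).** *Assume that either*

- *(a) $\nu$ has a density in $L^2(m)$, or*
- *(b) $\sum_n F_n\phi_n/\lambda_n$ converges uniformly and absolutely.*

*Let*
$$E_\nu(\lambda)=\sum_{n\notin I}\frac{F_nG_n}{\lambda_n-\lambda}.\tag{1}$$
*Then the nonzero eigenvalues of $\mathcal L$ are given by the following rules.*

*(i) If $r=0$, then $\lambda$ is a nonzero eigenvalue if and only if $E_\nu(\lambda)=0$. In that case its multiplicity is one.*

*(ii) If $r\ge1$, the multiplicity of $\lambda$ is given by the table below. Multiplicity zero means that $\lambda$ is not an eigenvalue.*

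| Condition | Multiplicity |
|---|---|
| $f\ne0$ and $g\ne0$ | $r-1$ |
| exactly one of $f,g$ is nonzero | $r$ |
| $f=g=0$ and $E_\nu(\lambda)\ne0$ | $r$ |
| $f=g=0$ and $E_\nu(\lambda)=0$ | $r+1$ |

*Even without (a) or (b), the eigenvalues listed in (ii) are eigenvalues of $\mathcal L$.*

The arXiv version misprints the last table entry as $d_{n+1}$. Its proof gives $d_n+1$, which is our $r+1$.

The proof in [BP07] treats (i) first and then splits (ii) into three cases, one of which uses a change of eigenbasis. Termwise integration against $\nu$ is justified separately under (a) and under (b). For singular $\nu$ one must also verify (b). Theorem 3 of [BP07] does this for certain operators in dimension $d\le3$, using eigenvalue comparison, Weyl's law and sup-norm bounds on eigenfunctions.

The shortest later treatment we know is by Krejčiřík, Lotoreichik, Pankrashkin and Tušek [KLPT, §2], who use the Dirichlet resolvent and a $W^{2,p}$ bootstrap. They obtain part (i) when $b=0$, $\partial D$ is $C^2$, and $\nu$ is a continuous functional on $H^2(D)$. Their characterization does not cover part (ii).

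In related work, Grigorescu and Kang [GK] compute the resolvent for Brownian motion restarted at a point. Algebraic multiplicities in dimension one are studied in [KK, YS].

### What is new

**Theorem A.** *Let $\nu$ be any probability measure on $D$. For every $\lambda\in\mathbb C$, the Abel sum of (1),*
$$E(\lambda)=\lim_{t\downarrow0}\ \sum_{n\notin I}e^{\lambda_nt}\,\frac{F_nG_n}{\lambda_n-\lambda},\tag{2}$$
*exists. For every $\lambda\ne0$,*
$$\dim V_\lambda=r+1-\operatorname{rank}\begin{pmatrix}f&0\\ E(\lambda)&g\end{pmatrix}.\tag{3}$$

Theorem A contains the Ben-Ari–Pinsky theorem (Section 4). It is strictly stronger, because the ordinary series (1) can diverge (Remark 1). The proof is simpler in two ways.

1. **One identity does all the analysis.** We damp the eigenfunction series by $e^{(\lambda_n-\lambda)t}$. Differentiation in $t$ then cancels the denominators and leaves essentially the survival probability, which lies in $[0,1]$. This gives both boundary continuity and integration against an arbitrary $\nu$. Hypotheses (a) and (b), the estimates used to verify (b), and the bootstrap are no longer needed.
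2. **One count covers all cases.** For every $\lambda\neq0$, whether or not it is a Dirichlet eigenvalue, $V_\lambda$ is the solution space of the same two linear equations.

The subtraction of the boundary value and the coefficient equation (6) below come from [BP07]. Reduction to a small matrix is in the spirit of the Weinstein–Aronszajn method [Ka, IV.6], and identity (4) is an instance of Duhamel's formula. To our knowledge, its use here and the unconditional formula (3) are new.

## 2. Standard facts about the Dirichlet problem

Let $C_0(D)$ be the space of continuous functions on $\overline D$ that vanish on $\partial D$, with the sup norm. Let $P_t=e^{tA}$. We use two textbook facts, neither of which involves $\nu$ or the nonlocal boundary condition.

**(H)** We have $0\le P_t1\le1$. For $t>0$, the operator $P_t$ is bounded from $L^2(m)$ to $C_0(D)$. In particular, $\phi_n\in C_0(D)$.

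**(R)** Let $u\in C_0(D)$ and $\lambda,k\in\mathbb C$. Then $u\in C^2(D)$ and $Lu=\lambda u+k$ if and only if $u\in\operatorname{dom}A$ and $Au=\lambda u+k$. If $\partial D$ is $C^{2,\alpha}$, such a $u$ lies in $C^2(\overline D)$.

*Sources.* The sub-Markov property and the bound $\|P_t\|_{L^2\to L^\infty}\le Ct^{-d/4}$ are in [Da, §§1.3, 2.4]. Our domains satisfy a uniform exterior cone condition, so the bounded eigenfunctions $\phi_n$ lie in $C_0(D)$ [GT, Theorem 8.29]. Their span is dense in $L^2(m)$, which gives (H).

Fact (R) is the usual equivalence of weak and classical solutions. For weak to classical, see [GT, Theorems 8.8, 8.29, 9.19 and 6.14]. For classical to weak, see [AE, Lemma 2.2]. For $d=1$ these regularity statements are elementary.

## 3. Proof of Theorem A

Fix $\lambda\in\mathbb C$, and define
$$w=\sum_{n\notin I}\frac{F_n}{\lambda_n-\lambda}\,\phi_n\in L^2(m),\qquad q=\sum_{n\in I}F_n\phi_n\in C_0(D).$$

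**Step 1: $w\in C_0(D)$ and $\nu(w)=E(\lambda)$.** In $L^2(m)$ we have
$$e^{-\lambda t}P_tw-w=\int_0^t\big(e^{-\lambda s}P_s1-q\big)\,ds.\tag{4}$$
Indeed, the $n$-th Fourier coefficient of each side is $F_n\int_0^te^{(\lambda_n-\lambda)s}ds$ if $n\notin I$, and is $0$ if $n\in I$. Since $0\le P_s1\le1$, it follows that
$$\|e^{-\lambda t}P_tw-w\|_{L^\infty}\le t\,\big(e^{|\lambda|t}+\|q\|_\infty\big)\longrightarrow0\qquad(t\downarrow0).$$
By (H), $P_tw\in C_0(D)$. Hence $w$ has a representative in $C_0(D)$, and $P_tw\to w$ uniformly.

Also by (H), applying $P_t$ to the $L^2$-convergent series for $w$ gives a uniformly convergent series. We may integrate that series term by term against $\nu$, so
$$\nu(w)=\lim_{t\downarrow0}\nu(P_tw)=\lim_{t\downarrow0}\sum_{n\notin I}e^{\lambda_nt}\frac{F_nG_n}{\lambda_n-\lambda}.$$
Thus the limit (2) exists and equals $\nu(w)$.

**Step 2: the count.** Let $\lambda\ne0$. A continuous function $v$ that is constant on $\partial D$ can be written uniquely as $v=u+k/\lambda$, with $u\in C_0(D)$ and $k\in\mathbb C$. By (R) and $\nu(1)=1$, we have $v\in V_\lambda$ if and only if
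$$Au=\lambda u+k\qquad\text{and}\qquad\nu(u)=0.\tag{5}$$
In terms of the Fourier coefficients $x_n$ of $u$, the first equation is equivalent to
$$(\lambda_n-\lambda)x_n=kF_n\qquad\text{for all }n.\tag{6}$$
The equations with $n\in I$ say that $fk=0$. Those with $n\notin I$ say that
$$u=kw+\sum_{n\in I}x_n\phi_n .$$
By Step 1, every function of this form lies in $C_0(D)$ and satisfies $\nu(u)=E(\lambda)k+\sum_{n\in I}G_nx_n$. Therefore $V_\lambda$ is isomorphic to the space of solutions $(k,(x_n)_{n\in I})\in\mathbb C^{r+1}$ of
$$fk=0,\qquad E(\lambda)\,k+\sum_{n\in I}G_nx_n=0.$$
The columns of this system are $(f,E(\lambda))^{\mathsf T}$ and $(0,G_n)^{\mathsf T}$ for $n\in I$. They span the same space as the columns of the matrix in (3). The rank–nullity theorem gives (3). $\blacksquare$

## 4. Recovering the original statement

**The sum.** Under (a) or (b), the series $\sum F_nG_n/\lambda_n$ converges. Under (a) this follows from Cauchy–Schwarz, since $(F_n),(G_n)\in\ell^2$. Under (b) it follows by integrating a uniformly convergent series.

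The factors $\lambda_n/(\lambda_n-\lambda)$, $n\notin I$, have bounded variation, because $1/\lambda_n\to0$ monotonically. So (1) converges by summation by parts. A convergent series equals its Abel sum, and hence $E=E_\nu$.

**Part (i).** If $r=0$, then $f=g=0$. Formula (3) gives multiplicity $1$ when $E(\lambda)=0$, and $0$ otherwise.

The excluded value $\lambda=0$ is not a zero of $E$. For that value $Lw=1$, so the real function $w\in C_0(D)$ has no interior maximum. Thus $w<0$ in $D$, and $E(0)=\nu(w)<0$.

**Part (ii).** In the four rows of the table, the matrix in (3) has rank $2,1,1,0$ respectively. In particular $\lambda_0$ is never an eigenvalue, since there $r=1$ and $f,g>0$.

**The last assertion.** Formula (3) holds without (a) or (b), so the whole table does too, with $E$ in place of $E_\nu$. $\blacksquare$

## 5. Two companion theorems

Theorems 3 and 1 of [BP07] also have short proofs. Neither result was used above.

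### 5.1 Hypothesis (b) always holds for $d\le3$

The following statement contains all three parts of [BP07, Theorem 3] and removes their side conditions.

**Proposition B.** *If $d\le3$, then $\sum_n|F_n\phi_n/\lambda_n|$ converges uniformly on $D$.*

*Proof.* Writing $P_t=P_{t/2}P_{t/2}$ gives $\|P_t\|_{L^2\to L^\infty}\le Ct^{-d/4}e^{\lambda_0t/2}$. This is integrable on $(0,\infty)$ when $d\le3$. So $A^{-1}=-\int_0^\infty P_t\,dt$ is bounded from $L^2$ to $L^\infty$.

Given $x\in D$, apply $A^{-1}$ to $\sum_{n=M}^N\pm F_n\phi_n$, choosing the signs so that all resulting terms are nonnegative at $x$. This gives
$$\sum_{n=M}^N\Big|\frac{F_n\phi_n(x)}{\lambda_n}\Big|\le C'\Big(\sum_{n\ge M}F_n^2\Big)^{1/2}.$$
The right side is independent of $x$ and $N$, and tends to $0$ as $M\to\infty$. $\blacksquare$

### 5.2 Restarting from the quasi-invariant distribution

Here the drift $b$ is arbitrary. We recall the standard Dirichlet theory, which [BP07] also uses; see [Pi].

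- The Green operator $K$ has a strictly positive kernel, and $K1$ is bounded.
- If $u\in C^2(D)\cap C_0(D)$ and $Lu$ is bounded, then $u=-KLu$.
- The principal Dirichlet eigenvalue $\lambda_0<0$ is simple. The corresponding eigenfunctions $\phi_0$ of $L$ and $\widetilde\phi_0$ of its formal adjoint are positive.

Normalize $\nu=\widetilde\phi_0\,dx$ to be a probability measure, and put $\kappa=-1/\lambda_0$. Then $K\phi_0=\kappa\phi_0$ and $\nu K=\kappa\nu$.

For a probability measure $\sigma$ on $D$, let $\operatorname{Inv}(\sigma)=\sigma K/\sigma(K1)$. By [BP09, Theorem 1], this is the invariant law of the process with jump measure $\sigma$.

**Proposition C** ([BP07, Theorem 1]). *For $\nu=\widetilde\phi_0\,dx$, the space $V_0$ consists of the constants. The nonzero eigenvalues of $\mathcal L$ are the Dirichlet eigenvalues other than $\lambda_0$, with the same eigenspaces. Moreover, $\nu$ is the unique fixed point of $\operatorname{Inv}$.*

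*Proof.* Suppose that $v\ne0$, $Lv=\lambda v$ and $v|_{\partial D}=c$. Then $v-c=-\lambda Kv$, so $v$ is constant if $\lambda=0$. Integration against $\nu$ gives
$$c=(1-\lambda/\lambda_0)\,\nu(v).$$
If $\lambda\ne0$ and $c=\nu(v)$, this forces $c=\nu(v)=0$. Then $v$ is a Dirichlet eigenfunction that is not a multiple of $\phi_0$, so $\lambda\ne\lambda_0$. Conversely, $c=0$ and $\lambda\ne\lambda_0$ force $\nu(v)=0$, so $v\in V_\lambda$.

The measure $\nu$ is a fixed point because $\nu K=\kappa\nu$. Any fixed point $\sigma$ has a density and satisfies $\sigma K=\kappa'\sigma$ for some $\kappa'>0$. Testing against $\phi_0$ gives $\kappa'=\kappa$.

We finish with the classical Perron–Frobenius argument. The density $\rho$ of $\sigma-\nu$ has integral zero. If $\rho\ne0$, then both $\rho^+K$ and $\rho^-K$ are strictly positive, so
$$\kappa|\rho|=|\rho^+K-\rho^-K|<|\rho|K\quad\text{a.e.}$$
Integrating against $\phi_0\,dx$ gives $\kappa\int|\rho|\phi_0\,dx<\kappa\int|\rho|\phi_0\,dx$, a contradiction. $\blacksquare$

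## 6. Two remarks on the statement

**Remark 1 (the ordinary series can diverge).** Take $L=\frac12\Delta$ on the unit ball and $\nu=\delta_0$. Put $p=d/2-1$. For each positive zero $j$ of the Bessel function $J_p$, the radial eigenfunction with eigenvalue $-j^2/2$ is $\psi(x)=|x|^{-p}J_p(j|x|)$.

The sum of $F_nG_n$ over this eigenspace is the value at $0$ of the projection of $1$ onto it. That projection is radial, so the sum equals
$$\psi(0)\,\frac{\int\psi\,dx}{\int\psi^2\,dx}=\frac{2\,(j/2)^p}{\Gamma(p+1)\,j\,J_{p+1}(j)}.$$
Since $|J_{p+1}(j)|\sim\sqrt{2/(\pi j)}$, the corresponding block of (1) has modulus of exact order $j^{(d-7)/2}$. Thus for $d\ge7$ the series (1) diverges at every $\lambda$, while Theorem A still applies.

**Remark 2 (corners).** Take $L=\frac12\Delta$ on $(0,1)^2$, and let $\nu$ be Lebesgue measure. Then $G_n=F_n$, and $E_\nu$ has a zero $\lambda$ between its consecutive poles $-5\pi^2$ and $-\pi^2$. At this zero $f=g=0$, so the Ben-Ari–Pinsky theorem asserts multiplicity $r+1$. Some eigenfunction must therefore have boundary value $c\ne0$.

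A function in $C^2(\overline D)$ that is constant on $\partial D$ has $\Delta v=0$ at each corner. For an eigenfunction this would force $\lambda c=0$. So on product domains the theorem requires the class $C^2(D)\cap C(\overline D)$ used here.

## References

[AE] W. Arendt and A. F. M. ter Elst, *The Dirichlet problem without the maximum principle*, Ann. Inst. Fourier 69 (2019); arXiv:1803.07357.

[BP07] I. Ben-Ari and R. G. Pinsky, *Spectral analysis of a family of second-order elliptic operators with nonlocal boundary condition indexed by a probability measure*, J. Funct. Anal. 251 (2007), 122–140; arXiv:0707.0612.

[BP09] I. Ben-Ari and R. G. Pinsky, *Ergodic behavior of diffusions with random jumps from the boundary*, Stochastic Process. Appl. 119 (2009), 864–881.

[Da] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[GK] I. Grigorescu and M. Kang, *Ergodic properties of multidimensional Brownian motion with rebirth*, Electron. J. Probab. 12 (2007), 1299–1322.

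[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KK] M. Kolb and D. Krejčiřík, *Spectral analysis of the diffusion operator with random jumps from the boundary*, Math. Z. 284 (2016); arXiv:1507.08487.

[KLPT] D. Krejčiřík, V. Lotoreichik, K. Pankrashkin and M. Tušek, *Spectral analysis of the multi-dimensional diffusion operator with random jumps from the boundary*, J. Evol. Equ. 21 (2021); arXiv:2006.14392.

[Pi] R. G. Pinsky, *Positive Harmonic Functions and Diffusion*, Cambridge University Press, 1995.

[YS] J. Yan and G. Shi, *Multiplicities of eigenvalues of the diffusion operator with random jumps from the boundary*, arXiv:1802.00091.
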